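\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cube}{\{0,1\}^n}

\title{Influences and the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Falik--Samorodnitsky inequality, which contains the theorem of Kahn,
Kalai, and Linial, is proved from first principles in about a page. The proof
covers every product measure on the boolean cube and yields the full constant.

It uses no entropy estimates, hypercontractivity, or induction on the
dimension. The analytic work is done by integrating a two-term
Cauchy--Schwarz inequality.

An example shows that the inequality can fail when the bits are not independent.
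\end{abstract}

\section{Introduction}

The subject of this note is the edge boundary of a subset of the boolean cube,
and the way this boundary is shared among the $n$ directions. Let $f$ be the
indicator of the subset. The {\it influence} $I_i$ is the probability that
$f(x)\ne f(x\oplus e_i)$, where $x$ is a random point and $x\oplus e_i$ is $x$
with its $i$-th bit flipped. Write $\sigma^2=\E f^2-\E^2f$. All logarithms are
natural. Kahn, Kalai, and Linial found that the influences cannot all be small.

\begin{theorem}[\cite{kkl}]\label{kkl}
Under the uniform measure, every boolean function on $\cube$ satisfies
\[
\sum_{i=1}^n I_i^2\ \ge\ (4-o_n(1))\,\sigma^4\,\frac{\log^2 n}{n}.
\]
\end{theorem}

Falik and Samorodnitsky \cite{fs} deduced this from an inequality for
real-valued functions. Fix a probability measure $\mu$ on the cube. Put
\[
\cE(g,g)=\E_x\sum_{k=1}^n\big(g(x)-g(x\oplus e_k)\big)^2,\qquad
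\Ent(g^2)=\E\, g^2\log\frac{g^2}{\E g^2},
\]
and let $C$ be the logarithmic Sobolev constant of $\mu$, the largest number
with $\cE(g,g)\ge C\cdot\Ent(g^2)$ for all $g$. The martingale differences of
$f$ are $d_i=\E(f\mid x_1,\dots,x_i)-\E(f\mid x_1,\dots,x_{i-1})$. The main
result of \cite{fs} (theorem 2.2 there) is the following.

\begin{theorem}[\cite{fs}]\label{fs}
For a product measure $\mu$ and a nonconstant $f:\cube\to\R$,
\begin{equation}\label{ineq_fs}
\sum_{i=1}^n \E^2|d_i|\ \ge\ \sigma^2\exp\left\{-\frac{\cE(f,f)}{C\sigma^2}\right\}.
\end{equation}
\end{theorem}

The word ``product'' is absent from the statement in \cite{fs}, but the proof
there uses independence of the bits, and all the applications are to product
measures. We show in section~\ref{Construction} that (\ref{ineq_fs}) is false
for general measures.

The shortest complete route to (\ref{ineq_fs}) that we know from the literature
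is that of \cite{fs}. A close variant was found independently by Rossignol
\cite{r}, and an abstract version appears in \cite{br}. With the value of $C$
included, as the applications require, it has five steps.
\begin{enumerate}
\item Prove the logarithmic Sobolev inequality for one bit. This is due to Gross
\cite{gross} for a fair bit, and to Higuchi and Yoshida \cite{hy} and Diaconis
and Saloff-Coste \cite{dsc} for a biased bit. The biased case is a delicate
calculus problem; see also \cite{sc,cls}.
\item Pass to $n$ bits by proving that entropy tensorizes.
\item Split the variance and the energy of $f$ among the $d_i$.
\item Bound $\Ent(d_i^2)$ from below in terms of $\E|d_i|$ and $\E d_i^2$, by
Jensen's inequality.
\item Add up these bounds, by Jensen's inequality again.
\end{enumerate}
For the uniform measure, the appendices of \cite{fs} offer two inductive
substitutes for the first two steps, each a computation of about two pages.
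Other short proofs of theorem~\ref{kkl} rest on comparable input:
hypercontractivity in the semigroup proof \cite{mittal}, and the logarithmic
Sobolev inequality in the proof by random restrictions \cite{kkkms}. The
elementary $(2,4)$-hypercontractive inequality also suffices for
theorem~\ref{kkl} \cite{od}, but with a worse constant.

Our proof keeps step 3. Steps 1 and 2 become a single lemma, in which the
calculus problem is replaced by an integral of
\begin{equation}\label{cs}
\frac{(y+z)^2}{A+B}\ \le\ \frac{y^2}{A}+\frac{z^2}{B}\qquad(A,B>0).
\end{equation}
Nothing is differentiated or optimized, a biased bit costs no more than a fair
one, and the sharp constant appears as the value of the integral. Steps 4 and 5
become one use of the inequality of arithmetic and geometric means. Entropy
enters only at the end, where a test function compares our explicit constant
with $C$.

Several ingredients are borrowed. The use of the $d_i$ comes from \cite{fs,r},
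and treating step 3 by commutation comes from \cite{br}. The telescoping sum in
lemma~\ref{weight} is the one in the usual proof of tensorization
\cite[Proposition 5.6]{ledoux}, and the statement of that lemma is the
logarithmic Sobolev inequality in dual form. The integral we use is the
classical formula for $1/L(a,b)$, where $L$ is the logarithmic mean. The
resulting convexity of $z^2/L(a,b)$ is familiar in discrete optimal transport
\cite{em}. What we have not seen elsewhere is the derivation of the sharp
one-bit inequality from (\ref{cs}), and the direct passage from the dual form to
(\ref{ineq_fs}).

Section~\ref{Main} contains the whole proof of theorem~\ref{fs} and relies on
none of the works cited. Section~\ref{Corollaries} derives the bounds on
influences, and section~\ref{Construction} gives the counterexample.

\section{The main theorem}\label{Main}

Let $\mu=\otimes_k\mu_k$, where $\mu_k(1)=p_k$ and $\mu_k(0)=q_k=1-p_k$ are
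positive.\footnote{If some bits are deterministic, restrict to the subcube that
carries $\mu$. This does not change $C$, $\sigma^2$ or $\sum_i\E^2|d_i|$, and
it can only decrease $\cE(f,f)$.}
Let $\E_k$ be the operator that averages over the $k$-th bit, and let
$D_kg=g-\E_kg$. These operators commute. Write $g_k=\E_{k+1}\cdots\E_n\,g$, so
that $g_0=\E g$, $g_n=g$ and $g_{k-1}=\E_kg_k$. In this notation
$d_i=f_i-f_{i-1}=D_if_i$.

For $0<p<1$ and $q=1-p$ define
\[
\lambda(p)=\int_0^1\frac{dt}{tq+(1-t)p}=\frac{\log q-\log p}{q-p},\qquad
C(p)=\frac1{pq\,\lambda(p)}.
\]
Thus $\lambda(p)=\lambda(q)$ and $\lambda(1/2)=C(1/2)=2$. We work with the
weighted energy
\[
Q(g)=\sum_{k=1}^n\lambda(p_k)\,\E(D_kg)^2
=\sum_{k=1}^n\frac{\E_x\big(g(x)-g(x\oplus e_k)\big)^2}{C(p_k)} .
\]

\begin{lemma}\label{weight}
For any real function $g$ and any positive function $h$ with $\E h=1$,
\[
\E\, g^2\log h\ \le\ Q(g).
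\]
\end{lemma}

The lemma is proved at the end of the section. It gives the following slightly
stronger form of theorem~\ref{fs}, in which each direction has its own constant.

\begin{theorem}\label{main}
For every nonconstant $f:\cube\to\R$,
\[
\sum_{i=1}^n\E^2|d_i|\ \ge\ \sigma^2\exp\left\{-\frac{Q(f)}{\sigma^2}\right\}
\ \ge\ \sigma^2\exp\left\{-\frac{\cE(f,f)}{C\sigma^2}\right\}.
\]
\end{theorem}

\begin{proof}
The $d_i$ are orthogonal, since for $i<j$ the function $d_i$ does not depend on
$x_j$ while $\E_jd_j=0$. Hence $\sum_i\E d_i^2=\sigma^2$. Apply this identity to
$D_kf$, which has mean zero and martingale differences $D_kd_i$. It gives
$\sum_i\E(D_kd_i)^2=\E(D_kf)^2$, and so $\sum_iQ(d_i)=Q(f)$.

Adding $\epsilon\sum_jx_j$ to $f$ adds $\epsilon(x_i-p_i)$ to $d_i$, so by
continuity we may assume that no $d_i$ has a zero. Put $w_i=|d_i|/\E|d_i|$. The
numbers $\mu(x)d_i^2(x)/\sigma^2$ form a probability distribution on the pairs
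$(i,x)$. Compare the arithmetic and geometric means of $1/w_i(x)$ under this
distribution:
\begin{equation}\label{amgm}
\frac1{\sigma^2}\sum_i\E^2|d_i|
=\frac1{\sigma^2}\sum_i\E\,\frac{d_i^2}{w_i}
\ \ge\ \exp\left\{-\frac1{\sigma^2}\sum_i\E\,d_i^2\log w_i\right\}.
\end{equation}
By lemma~\ref{weight}, the last sum is at most $\sum_iQ(d_i)=Q(f)$. This proves
the first inequality.

For the second it suffices that $C\le C(p_k)$ for each $k$. Write $p=p_k$,
$q=q_k$. If $p\ne q$, the function $g=1/\mu_k(x_k)$ has
$\cE(g,g)=\big(\frac{q-p}{pq}\big)^2$ and
$\Ent(g^2)=\frac{q-p}{pq}\log\frac qp$, and the ratio is $C(p)$. If $p=q$, the
function $g=1+\epsilon(-1)^{x_k}$ has $\cE(g,g)=4\epsilon^2$ and
$\Ent(g^2)=2\epsilon^2+O(\epsilon^3)$, and the ratio tends to $2=C(1/2)$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{weight}]
Let $r_k=h_k/h_{k-1}$. Then $\log h=\sum_k\log r_k$ and $\E_kr_k=1$. It is
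therefore enough to show that
$\E_k(g^2\log r_k)\le\lambda(p_k)\,\E_k(D_kg)^2$ on each edge in direction $k$.

Order the two ends of the edge so that $r_k$ is at least as large at the first.
Let $p,q$ be their $\mu_k$-weights and $u,v$ the values of $g$. Since
$\E_kr_k=1$, the values of $r_k$ are $1+qs$ and $1-ps>0$ for some $s\ge0$. The
claim reads
\begin{equation}\label{edge}
pu^2\log(1+qs)+qv^2\log(1-ps)\ \le\ \lambda(p)\,pq\,(u-v)^2 .
\end{equation}
This is clear for $s=0$. For $s>0$ and $0\le t\le1$, inequality (\ref{cs}) gives
\[
\frac{u^2}{1+tqs}\ \le\ \frac{v^2}{1-(1-t)ps}+\frac{(u-v)^2}{s\,(tq+(1-t)p)},
\]
because the denominators on the right are positive and add up to the one on the
left. Multiply by $pqs$ and integrate over $t\in[0,1]$. The three terms become
$pu^2\log(1+qs)$, $-qv^2\log(1-ps)$ and $\lambda(p)pq(u-v)^2$, which is
(\ref{edge}).
\end{proof}

\noindent{\bf Remarks.} Letting $h$ tend to $g^2/\E g^2$ in lemma~\ref{weight}
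gives $\Ent(g^2)\le Q(g)$. So the known value $C=\min_kC(p_k)$
\cite{gross,hy,dsc} is a by-product of the proof.

It is noted in \cite{fs} that $C$ may be replaced by any $C'$ such that
$\cE(g,g)\ge C'\,\E g^2\log(\E g^2/\E^2g)$ for all $g\ge0$. This variant is
(\ref{amgm}) with $w_i$ taken to be the constant $\E d_i^2/\E^2|d_i|$, since
$\sum_i\cE(|d_i|,|d_i|)\le\sum_i\cE(d_i,d_i)=\cE(f,f)$.

\section{Some corollaries for boolean functions}\label{Corollaries}

The deductions in this section follow \cite{fs}. Let $f:\cube\to\{0,1\}$ be
nonconstant. Then $\cE(f,f)=\sum_iI_i$. Also $d_i=\E_{i+1}\cdots\E_nD_if$, and
averaging does not increase the $\ell_1$-norm, so
\begin{equation}\label{l1}
\E|d_i|\ \le\ \E|D_if|\ =\ 2p_iq_iI_i .
\end{equation}

\subsection{Uniform measure}

Here $Q(f)=\frac12\sum_iI_i$. Theorem~\ref{main} and (\ref{l1}) give theorem 1.2
of \cite{fs}:
\begin{equation}\label{boolean}
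\sum_{i=1}^nI_i^2\ \ge\ 4\sigma^2\exp\left\{-\frac1{2\sigma^2}\sum_{i=1}^nI_i\right\}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{kkl}]
Define $y>0$ by $\sum_iI_i^2=4\sigma^4y^2/n$. Then $\sum_iI_i\le2\sigma^2y$ by
Cauchy--Schwarz, and (\ref{boolean}) gives $y^2e^y\ge n/\sigma^2\ge n$. For
$n\ge3$ this forces $y\ge\log n-2\log\log n$.
\end{proof}

\subsection{The measure $\mu_p$}

Let all the $p_k$ equal $p$. Now theorem~\ref{main} and (\ref{l1}) give
\[
4p^2q^2\sum_{i=1}^nI_i^2\ \ge\
\sigma^2\exp\left\{-\frac1{C(p)\sigma^2}\sum_{i=1}^nI_i\right\}.
\]
Define $y>0$ by $\sum_iI_i^2=C(p)^2\sigma^4y^2/n$. As before,
$y^2e^y\ge n\lambda(p)^2/(4\sigma^2)$, and this is at least $n$ because
$\lambda(p)\ge1\ge4\sigma^2$. Hence for all $0<p<1$ and $n\ge3$,
\[
\max_iI_i\ \ge\ C(p)\,\sigma^2\,\frac{\log n-2\log\log n}{n}.
\]
Since $C(p)\sim1/(p\log\frac1p)$ as $p\to0$, this is the theorem of Friedgut and
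Kalai \cite{fk}, with the leading constant of \cite{fs,r}.

\section{Construction of a counterexample with dependent bits}\label{Construction}

This section plays no part in the proof above. Its purpose is to show that the
product hypothesis in theorem~\ref{fs} cannot be dropped.

Let $\mu$ be uniform on the path $z_0,\dots,z_n$, where $z_k=1^k0^{n-k}$. Let
$f(x)$ be the least $k$ for which $z_k$ is a nearest point of the path to $x$ in
Hamming distance. Then $f(z_k)=k$ and $\sigma^2=n(n+2)/12$.

Consider first the left side of (\ref{ineq_fs}). At $z_k$, the conditional
expectation of $f$ given the first $i$ bits is $k$ if $k<i$, and $(n+i)/2$
otherwise. So $d_i(z_k)$ is $0$ for $k<i-1$, is $-(n-i+1)/2$ for $k=i-1$, and is
$1/2$ for $k\ge i$. Thus $\E|d_i|=(n-i+1)/(n+1)<1$, and the left side is less
than $n$.

Next we bound the energy. Suppose that $f(z_k\oplus e_j)=l\ne k$. Then
$z_k\oplus e_j$ is within distance $1$ of $z_l$. This requires that $|k-l|\le2$
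and that $z_k$ and $z_l$ differ in bit $j$, so $k-1\le j\le k+2$. Hence
$\cE(f,f)\le4\cdot2^2=16$.

Finally we bound $C$. Let $\E g^2=1$, and let $\omega$ be the difference between
the largest and smallest values of $g$ on the path. Then
$\big||g|-1\big|\le\omega$ on the path. Using $\log a\le a-1$,
\[
\Ent(g^2)\le\E\,g^2(g^2-1)=\E(g^2-1)^2\le\omega^2\,\E(|g|+1)^2\le4\omega^2 .
\]
Each edge of the path has weight $2/(n+1)$ in $\cE$, so by Cauchy--Schwarz
\[
\omega^2\le n\sum_{k=1}^n\big(g(z_k)-g(z_{k-1})\big)^2\le\frac{n(n+1)}2\,\cE(g,g).
\]
Therefore $C\ge1/(2n(n+1))$, and $\cE(f,f)/(C\sigma^2)\le384$. The right side of
(\ref{ineq_fs}) is then at least $e^{-384}n^2/12$, which exceeds $n$ for large
$n$.

\begin{thebibliography}{99}

\bibitem{br} M. Bena\"im and R. Rossignol, Exponential concentration for first
passage percolation through modified Poincar\'e inequalities, {\it Ann. Inst.
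H. Poincar\'e Probab. Statist.} 44 (2008). arXiv:math/0609730.

\bibitem{cls} G.-Y. Chen, W.-W. Liu, and L. Saloff-Coste, The logarithmic
Sobolev constant of some finite Markov chains, {\it Ann. Fac. Sci. Toulouse
Math.} 17 (2008), 239--290.

\bibitem{dsc} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities
for finite Markov chains, {\it Ann. Appl. Probab.} 6 (1996), 695--750.

\bibitem{em} M. Erbar and J. Maas, Ricci curvature of finite Markov chains via
convexity of the entropy, {\it Arch. Ration. Mech. Anal.} 206 (2012), 997--1038.

\bibitem{fs} D. Falik and A. Samorodnitsky, Edge-isoperimetric inequalities and
influences, {\it Combin. Probab. Comput.} 16 (2007). arXiv:math/0512636.

\bibitem{fk} E. Friedgut and G. Kalai, Every monotone graph property has a sharp
threshold, {\it Proc. Amer. Math. Soc.} 124 (1996), 2993--3002.

\bibitem{gross} L. Gross, Logarithmic Sobolev inequalities, {\it Amer. J. Math.}
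97 (1975), 1061--1083.

\bibitem{hy} Y. Higuchi and N. Yoshida, Analytic conditions and phase transition
for Ising models, lecture notes (in Japanese), 1995.

\bibitem{kkl} J. Kahn, G. Kalai, and N. Linial, The influence of variables on
Boolean functions, {\it Proc. 29th FOCS} (1988), 68--80.

\bibitem{kkkms} E. Kelman, S. Khot, G. Kindler, D. Minzer, and M. Safra,
Theorems of KKL, Friedgut, and Talagrand via random restrictions and log-Sobolev
inequality, ECCC report TR20-009, 2020.

\bibitem{ledoux} M. Ledoux, {\it The Concentration of Measure Phenomenon}, Amer.
Math. Soc., 2001.

\bibitem{mittal} K. Mittal, A short proof of the Kahn--Kalai--Linial inequality,
expository note, Princeton University.

\bibitem{od} R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\bibitem{r} R. Rossignol, Threshold for monotone symmetric properties through a
logarithmic Sobolev inequality, {\it Ann. Probab.} 34 (2006).
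arXiv:math/0511607.

\bibitem{sc} L. Saloff-Coste, Lectures on finite Markov chains, {\it Lecture
Notes in Math.} 1665, Springer, 1997, 301--413.

\end{thebibliography}
\end{document}
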